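\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}

\begin{document}
\addtocounter{section}{-1}

\title[Unique Factorization of Frobenius Manifolds]
{Unique Factorization for the Tensor Product of Formal Frobenius Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum cohomology of a product is the Kontsevich--Manin--Kaufmann
tensor product of the quantum cohomologies of its factors. We prove that
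every indecomposable genus zero cohomological field theory with flat
identity, taken without its metric, is a tensor product of prime theories
in exactly one way. Semisimplicity, homogeneity and convergence are not
assumed, and odd classes are allowed. It follows that the Grothendieck ring
of these theories is a polynomial ring, and that tensor factors can always
be cancelled. In particular, the big quantum cohomologies of $X\times W$
and of $W$ determine that of $X$, for all smooth projective varieties $X$
and $W$. We also determine how much of the metric survives cancellation.
\end{abstract}

\maketitle

\section{Introduction}

\begin{nota}
The ground field $k$ is algebraically closed of characteristic zero, and
cohomology has coefficients in $k$. Vector spaces, subspaces, algebras and
modules are $\mathbb{Z}/2$-graded. The words ``symmetric'', ``commutative''
and ``multilinear'' are meant in the graded sense, and the signs dictated
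by the Koszul rule are suppressed.
\end{nota}

\bigskip

The genus zero Gromov--Witten classes of a smooth projective variety $X$
make $H^\bullet(X)$ a cohomological field theory, or equivalently a formal
Frobenius manifold \cite{KM1}. Two such theories can be multiplied by means
of the cup product on the moduli spaces $\M_{0,n}$. This tensor product was
introduced and studied by Kontsevich, Manin and Kaufmann
\cite{KM1,KM2,Ka1,Ka2}, and Behrend proved that it computes the
Gromov--Witten classes of a product \cite{Be}. It is a complicated operation
on potentials: the correlators of a product are built from those of the
factors and the classes of the diagonals of the spaces $\M_{0,n}$.

Here we consider the inverse problem. Can the factors be recovered from the
product? In particular, does $V\ot W\cong V'\ot W$ imply $V\cong V'$?

We answer both questions for all genus zero theories with flat identity.
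The metric is best set aside at first, so that a theory is the same thing as
a formal flat $F$-manifold. We show that a theory which is not a direct sum
is a tensor product of prime theories, which are unique up to order and
isomorphism (Theorem~\ref{thm:main}). Cancellation and uniqueness of tensor
roots follow for all theories. When metrics are present, cancellation
determines the metric up to multiplication by a unit in the centre of the
theory, and this ambiguity cannot be reduced.

The earlier work that we know of treats special classes of theories. Those
of rank one, without flat identity, were described in terms of $\kappa$
classes by Kaufmann--Manin--Zagier \cite{KMZ}. Tensor products of
semisimple Frobenius manifolds were computed from their classifying data in
\cite{Du,Ka2,Ma1}, and Strachan--Zuo \cite{SZ} studied products with a
Frobenius algebra. We have not found the inverse problem treated, or stated
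as a conjecture, in the literature. When all higher correlators vanish, an
even indecomposable theory is just a local Artin algebra. Cancellation in
that case is a theorem of Horst \cite{Ho}, and the analogous theorem for
analytic germs is due to Hauser--M\"uller \cite{HM}.

Arguments for algebras rely on the projection $A\ot B\to A$ given by a
character of $B$. This map does not respect the higher correlators. What
replaces it here is an additivity property. If two subspaces commute up to
cohomological degree $r$, then the first correlator between them which can
fail to vanish is a sum of two terms, one for each tensor factor. We apply
this for $r=0,1,2,\ldots$ to align any two factorizations up to the centre.
Three classical ideas enter the proof. They are Harrison's observation that
the self-adjoint operators of a form of degree at least three commute
\cite{Ha}, the parallel edge argument behind the Sabidussi--Vizing theorem on
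Cartesian products of graphs \cite{Sa,Vi}, and the rigidity of the closed
point of an Artin scheme in characteristic zero, which is familiar from the
commutative cancellation problem.

Section~\ref{tech} contains two elementary lemmas. In Section~\ref{theories}
we recall the tensor product and introduce the centre of a theory. In
Section~\ref{align} we compare two factorizations modulo the centre.
Section~\ref{unique} contains the main theorem. Section~\ref{appl} gives its
consequences for Frobenius manifolds and quantum cohomology.

\section{Technical Preliminaries}
\label{tech}

This section does not involve moduli spaces. Its two lemmas are used in
Section~\ref{align}.

Let $R$ be a commutative algebra, let $M,N$ be $R$-modules, and let
$n\ge2$. Consider an even $R$-multilinear form $\mu:M\times N^n\to R$ which
is symmetric in the last $n$ arguments. Its \emph{radicals} are the
submodules of $M$ and $N$ consisting of the elements on which $\mu$ vanishes
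whatever the other arguments are. The form is \emph{nondegenerate} if both
radicals are zero.

An \emph{operator} is a pair of even $R$-linear endomorphisms of $M$ and
$N$, both denoted by the same letter. It is \emph{self-adjoint} if the
result of applying it to one argument of $\mu$ does not depend on the choice
of the argument. A self-adjoint operator preserves the radicals, and so acts
on the quotients by them.

\begin{lm}[cf.\ \cite{Ha}]\label{lm:harrison}
Let $p,q$ be self-adjoint operators for a nondegenerate form. Then $pq=qp$.
If $p$ and $q$ are idempotent, then each of the following implies $p=q$:
$pM=qM$; $pN=qN$; $p-q$ is nilpotent.
\end{lm}

\begin{proof}
Choose any three distinct slots of $\mu$ and display only those. Then
\[
\begin{split}
\mu(pq\xi,\xi',\xi'')&=\mu(q\xi,p\xi',\xi'')=\mu(\xi,p\xi',q\xi'')\\
&=\mu(p\xi,\xi',q\xi'')=\mu(qp\xi,\xi',\xi''),
\end{split}
\]
so $pq=qp$. Commuting idempotents with the same image are equal, and a
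self-adjoint operator which vanishes on one of $M,N$ vanishes on the other
by nondegeneracy. This settles the first two cases. The third follows from
$(p-q)^3=p-q$.
\end{proof}

Let $(S,\ell)$ be a finite metric space. A point $u$ lies \emph{between} $s$
and $t$ if $\ell(s,u)+\ell(u,t)=\ell(s,t)$. An \emph{edge} is a pair of
distinct points with no third point between them. By induction on the
distance, any two points are joined by a chain of edges. A product of metric
spaces is given the sum of the metrics. A point of a product lies between
two others if and only if this is so in each coordinate.

\begin{lm}[cf.\ \cite{Sa,Vi}]\label{lm:edges}
Suppose that $S=S_A\times S_B=S_C\times S_D$ as metric spaces, and let
$\{j,j'\}$ be an edge of $S_D$. Then the points $(i,j)$ and $(i,j')$ of
$S_C\times S_D$ either have the same $A$-coordinate for every $i\in S_C$, or
have the same $B$-coordinate for every $i\in S_C$.
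\end{lm}

\begin{proof}
Fix $i$, and put $s=(i,j)$ and $s'=(i,j')$. These points form an edge of
$S$, and $(s_A,s'_B)$ lies between them. Hence $s_A=s'_A$ or $s_B=s'_B$, and
we may assume the former. For another $i'$ put $t=(i',j)$ and $t'=(i',j')$.
Then $t$ lies between $s$ and $t'$, while $t'$ lies between $s'$ and $t$.
In the $A$-coordinate this reads
\[
\begin{split}
\ell(s_A,t'_A)&=\ell(s_A,t_A)+\ell(t_A,t'_A),\\
\ell(s_A,t_A)&=\ell(s_A,t'_A)+\ell(t_A,t'_A).
\end{split}
\]
Adding the two equations gives $t_A=t'_A$.
\end{proof}

\section{Genus Zero Theories and Their Centres}
\label{theories}

In this section we fix the definitions and record the basic properties of
the centre. The points on a curve in $\M_{0,n+1}$ are labelled
$0,1,\ldots,n$, and the point $0$ is the output.

\begin{df}
A \emph{theory} is a finite-dimensional vector space $V$ with a nonzero even
element $1$ and even linear maps
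\[
\Omega_n:V^{\ot n}\to H^\bullet(\M_{0,n+1})\ot V,\qquad n\ge2,
\]
subject to the following conditions.
\begin{description}
\item[i] $\Omega_n$ is $S_n$-equivariant.
\item[ii] For $2\le l<n$, the restriction of $\Omega_n(v_1,\ldots,v_n)$ to
the boundary divisor which separates the points $1,\ldots,l$ from the others
is
\[
\Omega_{n-l+1}\bigl(\Omega_l(v_1,\ldots,v_l),v_{l+1},\ldots,v_n\bigr).
\]
\item[iii] $\Omega_2(1,v)=v$, and
$\Omega_{n+1}(1,v_1,\ldots,v_n)=\pi^*\Omega_n(v_1,\ldots,v_n)$, where $\pi$
forgets the first input.
\end{description}
A \emph{morphism} is an even linear map preserving $1$ and all $\Omega_n$.
\end{df}

We write $\Omega_n^d$ for the component of $\Omega_n$ in $H^{2d}$. The
\emph{correlators} are the symmetric maps $m_n=\int_{\M_{0,n+1}}\Omega_n$.
The product $uv=m_2(u,v)$ makes $V$ a commutative algebra, and
\begin{equation}\label{eq:unit}
\begin{gathered}
\Omega_n^0(v_1,\ldots,v_n)=v_1\cdots v_n,\qquad \Omega_n(v,1,\ldots,1)=v,\\
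m_n(1,v_2,\ldots,v_n)=0\quad(n\ge3).
\end{gathered}
\end{equation}
If $x$ is the formal even point of $V$, then the product
\[
u\circ_x v=\sum_{l\ge0}\frac{1}{l!}\,m_{l+2}(u,v,x,\ldots,x)
\]
is associative. This identifies theories with formal flat $F$-manifolds with
flat identity \cite{Ge,KM1,Ma2}. Every nonzero finite-dimensional
commutative algebra is a theory, with $\Omega_n^d=0$ for $d>0$.

\begin{df}
The \emph{tensor product} of theories $A$ and $B$ is the space $A\ot B$ with
the identity $1\ot1$ and the classes
\[
\Omega_n(a_1\ot b_1,\ldots,a_n\ot b_n)
=\Omega^A_n(a_1,\ldots,a_n)\cup\Omega^B_n(b_1,\ldots,b_n).
\]
In the \emph{direct sum} $A\oplus B$, the classes with arguments in both
summands vanish. A theory is \emph{indecomposable} if it is not a direct
sum. It is \emph{prime} if it is indecomposable, has dimension greater than
one, and is not a tensor product of two theories of smaller dimension.
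\end{df}

The only theory of dimension one is $k$. By \eqref{eq:unit}, $A=A\ot1$ and
$B=1\ot B$ are subtheories of $A\ot B$, and
\begin{equation}\label{eq:free}
\Omega_n(a\ot b,a_2,\ldots,a_n)=\Omega_n^A(a,a_2,\ldots,a_n)\ot b .
\end{equation}

\begin{df}
For $r\ge0$ let $Z_r(V)$ be the space of all $z\in V$ such that
$m_n(z,V,\ldots,V)=0$ for $3\le n\le r+2$. The chain
$V=Z_0(V)\supset Z_1(V)\supset\cdots$ is eventually constant, and its limit
$Z(V)$ is the \emph{centre} of $V$.
\end{df}

\begin{lm}\label{lm:centre}
\begin{enumerate}
\item $Z_r(V)$ is a subalgebra, and $\Omega_n^d$ is $Z_r(V)$-multilinear for
$d\le r$.
\item $Z(A\ot B)=Z(A)\ot Z(B)$.
\item $V$ is indecomposable if and only if $Z(V)$ is local. Every theory is
uniquely a direct sum of indecomposable ones.
\end{enumerate}
\end{lm}

\begin{proof}
An element $z$ lies in $Z_r(V)$ if and only if $z\circ_xv\equiv zv$ for all
$v$, modulo terms of order $r+1$ in $x$. Associativity then gives
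$(zu)\circ_xv\equiv z(u\circ_xv)$. Thus $Z_r(V)$ is a subalgebra, and $m_n$
is multilinear over it for $n\le r+2$. The group $H_{2d}(\M_{0,n+1})$ is
spanned by boundary strata \cite{Ke}. By (ii), the integral of $\Omega_n$
over a stratum of dimension $d$ is a composite of correlators $m_l$ with
$l\le d+2$. This proves (1).

By (1), the classes of $A\ot B$ are multilinear over $Z(A)\ot Z(B)$, so this
algebra is central by \eqref{eq:unit}. Conversely, \eqref{eq:free} shows that
$Z(A\ot B)\subset Z(A)\ot B$, and likewise $Z(A\ot B)\subset A\ot Z(B)$.
This proves (2). Finally, the identity of a direct summand is a central
idempotent, and by (1) every central idempotent defines a direct summand.
This gives (3).
\end{proof}

In particular, $A\ot B$ is indecomposable if and only if $A$ and $B$ are.
When $V$ is indecomposable we denote the maximal ideal of $Z(V)$ by $\m_V$.

\section{Factorizations Modulo the Centre}
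\label{align}

Throughout this section $V$ is an indecomposable theory with two
factorizations
\[
V=A\ot B=C\ot D,
\]
and $Z=Z(V)$. A subspace of $V$ is \emph{$(C,D)$-split} if it has the form
$K\ot K'$ with $K\subset C$ and $K'\subset D$. If such a subspace contains
$1$, then $K$ and $K'$ are its intersections with $C$ and $D$.

\begin{prop}\label{prop:split}
The subtheories $AZ=A\ot Z(B)$ and $BZ=Z(A)\ot B$ are $(C,D)$-split.
\end{prop}

The proof needs two lemmas. The first one concerns the finite set $S_V$ of
algebra homomorphisms $V\to k$. Let $e_s\in V$ be the primitive idempotent
belonging to $s\in S_V$. Define $\nu_V(s,t)$ to be the least $d$ such that
\[
e_t\,\Omega^d_n(e_sv_1,v_2,\ldots,v_n)\ne0
\]
for some $n$ and some $v_i$, and put $\nu_V(s,t)=\infty$ if there is no such
$d$. Then $\nu_V(s,t)=0$ exactly when $s=t$. Give a step between $s$ and $t$
the length $\min(\nu_V(s,t),\nu_V(t,s))$, and let $\ell_V(s,t)$ be the least
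length of a chain of steps from $s$ to $t$.

This is a finite metric. Indeed, let $e$ be the sum of the $e_s$ over all
points at finite distance from a given one. Then
$\Omega_n(ev_1,v_2,\ldots)=e\,\Omega_n(v_1,v_2,\ldots)$, so $e$ is central by
\eqref{eq:unit}, and $e=1$.

We have $S_V=S_A\times S_B$, and the definition of the tensor product gives
\[
\nu_V(s,t)\ge\nu_A(s_A,t_A)+\nu_B(s_B,t_B).
\]
By \eqref{eq:free}, equality holds if $s_A=t_A$ or $s_B=t_B$. Hence
$\ell_V=\ell_A+\ell_B$, and in the same way $\ell_V=\ell_C+\ell_D$. For
$j\in S_D$ let $\chi_j=\mathrm{id}\ot j:V\to C$.

\begin{lm}\label{lm:transport}
If $\{j,j'\}$ is an edge of $S_D$, then $\chi_j$ and $\chi_{j'}$ agree on $A$
or agree on $B$.
\end{lm}

\begin{proof}
A shortest chain joining the ends of an edge has one step, so we may assume
that $d=\nu_D(j,j')$ is finite. Choose homogeneous $y_2,\ldots,y_n\in D$ and
a class $\gamma\in H_{2d}(\M_{0,n+1})$ for which the map
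\[
\phi:D\to D,\qquad
\phi(y)=\int_\gamma e_{j'}\,\Omega^D_n(e_jy,y_2,\ldots,y_n),
\]
is nonzero. By Lemma~\ref{lm:edges} we may assume that $s=(i,j)$ and
$t=(i,j')$ have the same $A$-coordinate for every $i\in S_C$. Fix $i$. Then
$d=\nu_V(s,t)=\nu_B(s_B,t_B)$. By \eqref{eq:free}, the endomorphism
$e_i\ot\phi$ of $C\ot D$ is
\[
v\mapsto\int_\gamma e_t\,\Omega_n(e_sv,y_2,\ldots,y_n).
\]
Expand this with respect to $V=A\ot B$. The factor coming from $B$ vanishes
in degrees less than $d$, so the factor coming from $A$ has degree zero. It
follows that $e_i\ot\phi$ is $A$-linear.

Let $a\in A$ be homogeneous, and write $e_ia=\sum c_l\ot u_l$, where the
$c_l$ form a homogeneous basis of $e_iC$. Then $\phi$ commutes with
multiplication by each $u_l$. If $u_l$ is even, its only eigenvalue on $e_jD$
is $j(u_l)$, and its only eigenvalue on $e_{j'}D$ is $j'(u_l)$. These are
equal, since $\phi$ is a nonzero map from $e_jD$ to $e_{j'}D$. If $u_l$ is
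odd, both numbers are zero. Thus $e_i\chi_j(a)=e_i\chi_{j'}(a)$ for every
$i$.
\end{proof}

The second lemma is the additivity property.

\begin{df}
A pair $(U,U')$ of subspaces of a theory \emph{commutes to order $r$} if
\[
\Omega^d_{n+1}(u,u_1,\ldots,u_n)=u\cdot\pi^*\Omega^d_n(u_1,\ldots,u_n)
\]
for all $d\le r$, $n\ge2$, $u\in U$ and $u_i\in U'$.
\end{df}

\begin{lm}\label{lm:additive}
Let $K,L\subset C$ and $K',L'\subset D$ be subspaces containing $1$, such
that $(K\ot K',L\ot L')$ commutes to order $r$. Put $n=r+2$. Then on
$(K\ot K')\times(L\ot L')^n$ we have
\begin{equation}\label{eq:additive}
\begin{split}
m_{n+1}(c_0\ot y_0,\ldots,c_n\ot y_n)
={}&m^C_{n+1}(c_0,\ldots,c_n)\ot y_0\cdots y_n\\
&+c_0\cdots c_n\ot m^D_{n+1}(y_0,\ldots,y_n).
\end{split}
\end{equation}
\end{lm}

\begin{proof}
Since $C$ and $D$ are subtheories, the pairs $(K,L)$ and $(K',L')$ commute to
order $r$. The left side is the sum over $d+d'=r+1$ of the integrals of the
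product of a class of degree $d$ from $C$ and a class of degree $d'$ from
$D$. The terms with $d'=0$ and $d=0$ give the right side. In every other term
both classes are pulled back from $\M_{0,n+1}$. This space has dimension $r$,
so their product is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Put $A_r=A\ot Z_r(B)$ and $B_r=Z_r(A)\ot B$. We show by induction on $r$ that
both are $(C,D)$-split. For large $r$ this is the proposition. We have
$A_0=B_0=V$. Suppose that
\[
A_r=K\ot K',\qquad B_r=L\ot L'.
\]
By symmetry it suffices to treat $A_{r+1}$.

\smallskip
\emph{Step 1: two commuting projectors.}
Lemma~\ref{lm:centre}(1) and (iii), applied in $A$ and in $B$, show that
$(A_r,B_r)$ commutes to order $r$. Hence Lemma~\ref{lm:additive} applies to
this pair, for both factorizations of $V$. Let $n=r+2$. Consider the free
$V$-modules $V\ot A_r$ and $V\ot B_r$, and write $\delta v$ for the generator
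$1\ot v$. Let $\mu$ be the $V$-multilinear form with
\[
\mu(\delta v_0,\ldots,\delta v_n)=m_{n+1}(v_0,\ldots,v_n),
\qquad v_0\in A_r,\quad v_1,\ldots,v_n\in B_r .
\]
Equation \eqref{eq:additive} writes it as $\mu=\mu_C+\mu_D$. Define
idempotent operators by
\[
q\,\delta(c\ot y)=y\,\delta c,\qquad q'\,\delta(c\ot y)=c\,\delta y .
\]
The first term of \eqref{eq:additive} is $D$-multilinear, and the second
vanishes if some $y_i$ equals $1$. Therefore applying $q$ to any one argument
of $\mu$ gives $\mu_C$. In the same way $q'$ gives $\mu_D$. Thus $q$ and $q'$
are self-adjoint, and $q+q'=1$ on the quotients $M$, $N$ of our two modules
by the radicals of $\mu$.

The factorization $V=A\ot B$ gives in the same manner a decomposition
$\mu=\mu_A+\mu_B$ and self-adjoint idempotents $p,p'$ with $p+p'=1$. The
module $pM$ is generated by the $\delta a$ with $a\in A$, and $p'N$ is
generated by the $\delta b$ with $b\in B$. For $v\in A_r$, the equation
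$p'\delta v=0$ in $M$ says that $\delta v$ is in the radical of $\mu_B$.
Hence
\begin{equation}\label{eq:kernel}
A_{r+1}=\{\,v\in A_r : p'\delta v=0\,\}.
\end{equation}
By Lemma~\ref{lm:harrison}, $p$ commutes with $q$.

\smallskip
\emph{Step 2: on the image of $q$, the operator $p$ comes from $C$.}
Extend $m^C_{n+1}|_{K\times L^n}$ to a $C$-multilinear form on $C\ot K$ and
$C\ot L$. Divide by the radicals to obtain a nondegenerate form $\mu^C$ on
$C$-modules $M^C$, $N^C$. The modules $qM$ and $qN$ are the quotients by the
radicals of $\mu_C$, so
\[
qM=M^C\ot D,\qquad qN=N^C\ot D,\qquad q\,\delta(c\ot y)=\delta c\ot y .
\]
The restriction of $\mu$ to them is the $D$-multilinear extension of $\mu^C$.
It is nondegenerate, and $p$ is a self-adjoint idempotent for it.

For $j\in S_D$, reducing $p$ along $j:D\to k$ gives a self-adjoint idempotent
$p_j$ for $\mu^C$. By Step 1, $p_jM^C$ is generated by the $\delta\chi_j(a)$
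with $a\in A$, and $(1-p_j)N^C$ is generated by the $\delta\chi_j(b)$ with
$b\in B$. Lemmas~\ref{lm:transport} and~\ref{lm:harrison} now give
$p_j=p_{j'}$ for every edge $\{j,j'\}$. So all the $p_j$ are equal to one
operator $\bar p$. The difference $p-\bar p\ot1$ is $D$-linear and vanishes
modulo the nilradical of $D$, hence is nilpotent. By
Lemma~\ref{lm:harrison}, $p=\bar p\ot1$ on $qM$.

\smallskip
\emph{Step 3: conclusion.}
Let $K_1\subset K$ be the kernel of $c\mapsto(1-\bar p)\delta c$. By Step 2,
an element $v\in K\ot K'$ satisfies $qp'\delta v=0$ if and only if
$v\in K_1\ot K'$. Exchanging $C$ and $D$, we find $K_1'\subset K'$ such that
$q'p'\delta v=0$ if and only if $v\in K\ot K_1'$. Now \eqref{eq:kernel} gives
$A_{r+1}=K_1\ot K_1'$.
\end{proof}

\section{The Unique Factorization Theorem}
\label{unique}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
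Every indecomposable theory is isomorphic to a tensor product of prime
theories, and these are unique up to order and isomorphism. Consequently the
isomorphism classes of theories, with a zero adjoined, form under $\oplus$
and $\ot$ the semiring of polynomials with nonnegative integer coefficients
in the classes of the prime theories.
\end{thm}

Proposition~\ref{prop:split} leaves only the centre to be dealt with. One
prime behaves differently from the others, and we remove it first. It is the
exterior algebra $\Lambda=k[\theta]$ on one odd generator.

A \emph{derivation} of a theory is a homogeneous linear endomorphism which
satisfies the Leibniz rule with respect to every $\Omega_n$. Derivations
preserve the centre, and they can be multiplied by central elements. We will
use the following consequence of \eqref{eq:free}. If $\del$ is a derivation
of $A\ot B$ and $\{b_l\}$ is a homogeneous basis of $B$, then
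\begin{equation}\label{eq:der}
\del a=\sum\del_l a\ot b_l\qquad(a\in A),
\end{equation}
where each $\del_l$ is a derivation of $A$.

\begin{df}
An indecomposable theory $V$ is \emph{pinned} if all its derivations map
$\m_V$ into itself.
\end{df}

If $z\in\m_V$ is even, and $l$ is minimal with $z^l=0$, then
$lz^{l-1}\del z=0$ shows that $\del z$ is not a unit. So $V$ fails to be
pinned only if $\del\theta$ is a unit for some odd $\del$ and some odd
$\theta\in Z(V)$. In particular, purely even indecomposable theories are
pinned.

\begin{lm}\label{lm:odd}
A tensor product is pinned if and only if both factors are. Every
indecomposable theory is isomorphic to $V'\ot\Lambda^{\ot s}$ with $V'$
pinned, and $s$ and the isomorphism class of $V'$ are unique.
\end{lm}

\begin{proof}
If $A$ is pinned, then \eqref{eq:der} shows that any derivation of $A\ot B$
maps $\m_A$ to nilpotent central elements. Since $\m_A$ and $\m_B$ generate
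$\m_{A\ot B}$, a product of pinned theories is pinned. The converse holds
because derivations of a factor extend to the product.

Suppose that $V$ is not pinned. After multiplying $\del$ by a central unit we
have odd $\del$ and $\theta$ with $\del\theta=1$. As $\theta$ is central and
$\theta^2=0$, the map $\rho=1-\theta\del$ is an endomorphism of the theory.
It kills $\theta V$ and is the identity modulo $\theta V$. Hence
$V=V_1\oplus\theta V_1$, where $V_1=\rho V$ is a subtheory. For $v\in V_1$ we
have $\del(\theta v)=\rho v=v$, so multiplication by $\theta$ is injective on
$V_1$. Thus $V\cong V_1\ot\Lambda$, and existence follows by induction.

Now let
\[
V=V'\ot k[\theta_1,\ldots,\theta_s]=V''\ot k[\zeta_1,\ldots,\zeta_t]
\]
with $V'$ and $V''$ pinned. Pair a derivation $\del$ of $V$ with $z\in\m_V$
by taking $\del z$ modulo $\m_V$. This pairing vanishes on
$\m_V^2+\m_{V'}$, and the derivations $\del/\del\theta_i$ are dual to the
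$\theta_i$. So its kernel in $\m_V$ is $\m_V^2+\m_{V'}$, and the $\theta_i$
are a basis of the quotient. The $\zeta_i$ are a basis of the same quotient.
Hence $s=t$, and the algebra $Z(V)$ is generated by $Z(V')$ and the
$\zeta_i$. Since $V=V'Z(V)$, the morphism
$V'\to V/(\zeta_1,\ldots,\zeta_t)=V''$ is surjective. The dimensions are
equal, so it is an isomorphism.
\end{proof}

For the next two lemmas let $V=A\ot B=C\ot D$ be pinned, and put $Z=Z(V)$.

\begin{lm}\label{lm:axis}
There are ideals $\fa\subset\m_C$ of $Z(C)$ and $\fb\subset\m_D$ of $Z(D)$
such that $\m_BZ=\fa Z+\fb Z$.
\end{lm}

\begin{proof}
Let $R$ be a finite-dimensional local commutative algebra. An
\emph{$R$-point} is a homomorphism $x:Z\to R$. By Lemma~\ref{lm:centre}(2)
it is the same as a pair $(x_A,x_B)$ of homomorphisms on $Z(A)$ and $Z(B)$,
and also the same as a pair $(x_C,x_D)$. We write $0$ for a homomorphism
which kills the maximal ideal. We claim:
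\begin{equation}\label{eq:recombine}
\text{if $x_B=y_B=0$, then the point $(x_C,y_D)$ has $B$-component $0$.}
\end{equation}

Granting this, $x_B=0$ holds if and only if both $(x_C,0)$ and $(0,x_D)$ have
$B$-component $0$. Let $\fa$ and $\fb$ be the images of $\m_BZ$ in
$Z/\m_DZ=Z(C)$ and $Z/\m_CZ=Z(D)$. Then $x$ kills $\m_BZ$ if and only if it
kills $\fa Z+\fb Z$. Taking for $R$ the quotients of $Z$ by these two ideals
proves the lemma.

To prove \eqref{eq:recombine} we use base change. For a subtheory
$Z\subset W\subset V$ and an $R$-point $x$, put $W(x)=W\ot_{Z,x}R$. This is a
theory whose classes are $R$-multilinear. Let
\[
U=BZ\cap CZ,\qquad U'=BZ\cap DZ .
\]
Proposition~\ref{prop:split} gives $BZ=L\ot L'$ with subtheories
$Z(C)\subset L\subset C$ and $Z(D)\subset L'\subset D$. Hence
\[
U=L\ot Z(D),\qquad U'=Z(C)\ot L',\qquad (BZ)(x)=U(x)\ot_RU'(x).
\]
So $U(x)$ depends only on $x_C$, and $U'(x)$ depends only on $x_D$. The same
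proposition, with the two factorizations exchanged, gives
\[
U=Z(A)\ot(B\cap CZ),\qquad U'=Z(A)\ot(B\cap DZ).
\]
So each of $U(x)$, $U'(x)$ also depends only on $x_B$. Here ``depends only
on'' means that two points with the same component give canonically
isomorphic theories over $R$. These isomorphisms commute with change of $R$,
and they are the identity when the two points coincide.

Now let $x,y$ be $R$-points with $x_B=y_B=0$. Put $R'=Z(B)\ot R$, and let
$\iota:Z(B)\to R'$ be the inclusion. Consider the $R'$-points
\[
\tilde x=(x_A,\iota),\qquad \tilde y=(y_A,\iota),\qquad
w=(\tilde x_C,\tilde y_D).
\]
With tensor products taken over $R'$, we have
\[
\begin{split}
(BZ)(w)=U(w)\ot U'(w)&\cong U(\tilde x)\ot U'(\tilde y)\\
&\cong U(\tilde x)\ot U'(\tilde x)=(BZ)(\tilde x).
\end{split}
\]
The last theory is $B\ot_kR$. Composing with $B\to(BZ)(w)$ and extending
$R$-linearly, we obtain an endomorphism $\varphi$ of the theory $B\ot R$
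whose restriction to $Z(B)$ is $w_B$.

Modulo the maximal ideal of $R$ the points $\tilde x$, $\tilde y$, $w$
coincide, and $\varphi$ becomes the identity. Thus $\varphi$ is a unipotent
automorphism. Since the characteristic is zero, $\log\varphi$ is an
$R$-linear derivation. The theory $B$ is pinned, so \eqref{eq:der} shows that
$\log\varphi$ preserves $\m_B\ot R$. Hence so does $\varphi$, and
$w_B(\m_B)\subset\m_B\ot R$. The map $R'\to R$ which kills $\m_B$ sends $w$
to $(x_C,y_D)$. This proves \eqref{eq:recombine}.
\end{proof}

\begin{lm}\label{lm:refine}
There are theories $E_{AC}$, $E_{AD}$, $E_{BC}$, $E_{BD}$ such that
\[
\begin{aligned}
A&\cong E_{AC}\ot E_{AD}, &\qquad B&\cong E_{BC}\ot E_{BD},\\
C&\cong E_{AC}\ot E_{BC}, &\qquad D&\cong E_{AD}\ot E_{BD}.
\end{aligned}
\]
\end{lm}

\begin{proof}
By Lemma~\ref{lm:centre}(1), the quotient of a theory by an ideal generated
by nilpotent central elements is a theory. Put
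\[
E_{AC}=(AZ\cap CZ)\big/(\m_B+\m_D)(AZ\cap CZ),
\]
and define the other three by exchanging $A$ with $B$, or $C$ with $D$. The
definitions are symmetric in the two factorizations, so it suffices to prove
the first isomorphism.

Write $AZ=K\ot K'$ as in Proposition~\ref{prop:split}. Since
$AZ=A\ot Z(B)$, Lemma~\ref{lm:axis} gives
\[
A\cong AZ/\m_BAZ=(K/\fa K)\ot(K'/\fb K').
\]
On the other hand, $AZ\cap CZ=K\ot Z(D)$ and
$(\m_B+\m_D)Z=\fa Z+\m_DZ$. Hence $E_{AC}=K/\fa K$. In the same way
$E_{AD}=K'/\fb K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A factorization into primes exists by induction on the dimension. By
Lemma~\ref{lm:odd}, every prime other than $\Lambda$ is pinned, and it is
enough to prove uniqueness for a pinned theory $V\ne k$. We again use
induction on the dimension.

Write two prime factorizations as $V=A\ot B=C\ot D$, where $A$ and $C$ are
the first factors, and apply Lemma~\ref{lm:refine}. If $E_{AC}\ne k$, then
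$E_{AD}=E_{BC}=k$, because $A$ and $C$ are prime. Thus $A\cong C$ and
$B\cong D$. If $E_{AC}=k$, then
\[
B\cong C\ot E_{BD},\qquad D\cong A\ot E_{BD}.
\]
In both cases the uniqueness of the factorizations of $B$ and $D$ shows that
the two lists of primes agree.

The last assertion follows from Lemma~\ref{lm:centre}(3) and the
distributivity of $\ot$ over $\oplus$.
\end{proof}

\begin{cor}\label{cor:cancel}
Let $V,V',W$ be any theories. If $V\ot W\cong V'\ot W$, or if
$V^{\ot n}\cong V'^{\ot n}$ for some $n\ge1$, then $V\cong V'$.
\end{cor}

\begin{proof}
A polynomial ring over $\mathbb{Z}$ is a domain. Two polynomials with
nonnegative coefficients and equal $n$-th powers take the same values at
positive arguments, and so are equal.
\end{proof}

\begin{rem}
Uniqueness of factorization does not extend to decomposable theories. The
semiring in Theorem~\ref{thm:main} contains the identity
\[
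(1+P)(1+P^2+P^4)=(1+P^3)(1+P+P^2)
\]
of \cite{NH}, all four factors of which are irreducible in it when $P$ is
prime.
\end{rem}

\section{Frobenius Manifolds and Quantum Cohomology}
\label{appl}

In this section we restore the metric and apply the results to
Gromov--Witten theory.

A \emph{metric} on a theory $V$ is an even, symmetric, nondegenerate form
$\eta$ for which $\eta(v_0,m_n(v_1,\ldots,v_n))$ is symmetric in all $n+1$
arguments. A theory with a metric is a formal Frobenius manifold with flat
identity. The tensor product of two of them carries the product metric. If
$z\in Z(V)$ is an even unit, then $\eta_z(u,v)=\eta(zu,v)$ is another metric.

\begin{thm}\label{thm:metric}
Let $(V,\eta)$ and $(V',\eta')$ be formal Frobenius manifolds with flat
identity. The following are equivalent.
\begin{enumerate}
\item $(V,\eta)\ot W\cong(V',\eta')\ot W$ for some formal Frobenius manifold
$W$ with flat identity.
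\item $(V',\eta')\cong(V,\eta_z)$ for some even unit $z\in Z(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Corollary~\ref{cor:cancel} we may take $V'=V$ as theories.
Write $\eta'(u,v)=\eta(Tu,v)$. The operators $m_n(\,\cdot\,,v_2,\ldots,v_n)$
are self-adjoint for both metrics, so $T$ commutes with them. For $n=2$ this
says that $T$ is multiplication by $z=T1$. For $n\ge3$ it gives
$m_n(z,\ldots)=Tm_n(1,\ldots)=0$. So $z$ is a central unit.

Assume (2). Let $W=k[y]/(y^2)$ with $y$ even, and let the metric on $W$ be
the coefficient of $y$ in the product. The map $u+vy\mapsto u+zvy$ is an
automorphism of the theory $V\ot W$. It pulls the product metric formed from
$\eta$ back to the one formed from $\eta_z$.
\end{proof}

When the centre is trivial, the prime factors are unique as subspaces, and
not merely up to isomorphism.

\begin{prop}
Suppose that $Z(V)=k$, and let $V=P_1\ot\cdots\ot P_l$ be a factorization
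into primes. If $V=A\ot B$, then the subspace $A$ is the product of some of
the $P_i$. The hypothesis holds if $V$ is indecomposable and the product
$\circ_x$ is generically semisimple.
\end{prop}

\begin{proof}
Put $D=P_2\ot\cdots\ot P_l$. Proposition~\ref{prop:split} gives
\[
\begin{gathered}
A=(A\cap P_1)\ot(A\cap D),\qquad P_1=(A\cap P_1)\ot(B\cap P_1),\\
D=(A\cap D)\ot(B\cap D).
\end{gathered}
\]
So $A\cap P_1$ is $k$ or $P_1$, and the first claim follows by induction on
$l$. For the second, a central element $z$ satisfies $z\circ_xv=zv$. If it is
nilpotent, then it is nilpotent for $\circ_x$, and is therefore zero.
\end{proof}

Finally, let $k$ be the universal Novikov field of series
$\sum c_iT^{\lambda_i}$ with $c_i\in\mathbb{C}$, $\lambda_i\in\mathbb{R}$ and
$\lambda_i\to\infty$. It is algebraically closed \cite[Appendix A]{FOOO}. Let
$X$ be a smooth complex projective variety with a K\"ahler class $\omega$.
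The genus zero Gromov--Witten classes of degree $\beta$, weighted by
$T^{\omega\cdot\beta}$ and summed over $\beta$, make $H^\bullet(X;k)$ a
theory $QH(X)$, with the Poincar\'e pairing as a metric. If a product is
given the sum of the K\"ahler classes, then Behrend's product formula
\cite{Be} states that
\[
QH(X\times W)\cong QH(X)\ot QH(W).
\]
Corollary~\ref{cor:cancel} and Theorem~\ref{thm:metric} give the following.

\begin{thm}
Let $X,Y,W$ be smooth complex projective varieties with K\"ahler classes.
Suppose that $QH(X\times W)\cong QH(Y\times W)$, or that
$QH(X^n)\cong QH(Y^n)$ for some $n\ge1$. Then there is an even $k$-linear
isomorphism $H^\bullet(X;k)\to H^\bullet(Y;k)$ which identifies the big
quantum products. It identifies the Poincar\'e pairings up to a central unit.
\end{thm}

\begin{rem}
The isomorphism is not asserted to preserve the integer grading. The
restriction to genus zero is necessary for Corollary~\ref{cor:cancel}. All
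Gromov--Witten classes of positive genus vanish for an abelian surface. So
the tensor product with its theory does not distinguish two cohomological
field theories which agree in genus zero, such as the trivial one and the
total Chern class of the Hodge bundle.
\end{rem}

\end{document}
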